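\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=25pt,itemsep=3pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\title[Closability of directional derivatives]{On the closability of directional derivatives:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Closable operators, Lipschitz functions, decomposability bundle, rising sun lemma}
\subjclass[2020]{26B05, 49Q15, 26A27}

\begin{document}

\begin{abstract}
Alberti, Bate and Marchese proved that differentiation along a vector field $v$ is closable from $\Lip(\R^d)$ to $L^p(\mu)$, with its weak topology, exactly when $v$ lies in the decomposability bundle of $\mu$. In that case the pointwise directional derivative provides a continuous extension to all Lipschitz functions.

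We give a short proof of the whole theorem from textbook analysis. It uses neither width functions nor decompositions of measures or currents into curves. The main point is that pointwise differentiability can be deduced from closability by a rising sun argument.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that smooth functions $u_n$ on $\R^d$ tend to zero uniformly while their gradients stay bounded. Integrating by parts, one sees that $\nabla u_n\to0$ weakly* with respect to the Lebesgue measure. For other measures this can fail. If $\mu$ is the length measure on the horizontal axis of the plane and $u_n(x)=\frac1n\sin(nx_2)$, then the vertical derivative of $u_n$ equals $1$ at $\mu$-a.e.\ point. Horizontal derivatives never behave in this way, because one can still integrate by parts along the axis.

Alberti, Bate and Marchese \cite{ABM} found the good directions for an arbitrary Radon measure $\mu$ on $\R^d$. The purpose of this note is to give a simpler proof of their result, which is phrased in the following terms.

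\subsection*{Closable operators}
A map from a subset of $X$ to $Y$ is \emph{closable from $X$ to $Y$} if the closure of its graph in $X\times Y$ does not contain two distinct points with the same first coordinate. As in \cite{ABM}, closure and continuity always refer to sequences.

\subsection{Function spaces}
A sequence of Lipschitz functions converges in $\Lip(\R^d)$ if it converges uniformly and its Lipschitz constants are bounded. We write $L^p_w(\mu)$ for $L^p(\mu)$ with the weak topology when $1\le p<\infty$, and with the weak* topology when $p=\infty$.

\subsection{Directional derivative operators}
For a Borel vector field $v$ and $u\in C^1_c(\R^d)$ we set $T_vu:=v\cdot\nabla u$. For a Lipschitz function $u$ we set
\[
\widetilde T_vu(x):=\lim_{t\to0}\frac{u(x+tv(x))-u(x)}{t}
\]
at the points where the limit exists.

\medskip
Here is the result. The linear subspaces $V(\mu,x)$ of $\R^d$ form the decomposability bundle of $\mu$, which is defined in Paragraph~\ref{ss:bundle}.

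\begin{theorem}[{\cite[Theorem~1.3]{ABM}}]\label{t:main}
Let $\mu$ be a Radon measure on $\R^d$, let $1\le p\le\infty$, and let $v\in L^p(\mu;\R^d)$.
\begin{enumerate}
\item Suppose that $v(x)\in V(\mu,x)$ for $\mu$-a.e.\ $x$. Then $\widetilde T_vu$ exists $\mu$-a.e.\ for every Lipschitz function $u$, and $\widetilde T_v:\Lip(\R^d)\to L^p_w(\mu)$ is a continuous linear operator extending $T_v$. In particular $T_v$ is closable from $\Lip(\R^d)$ to $L^p_w(\mu)$.

\item Suppose that the assumption in {\rm(i)} fails. Then, given $u\in C^1_c(\R^d)$ and $\eps>0$, one can find $u_n\in C^1_c(\R^d)$ and $w\in L^p(\mu)$, $w\ne T_vu$, with
\[
u_n\to u\ \text{uniformly},\quad
\Lip(u_n)\le\Lip(u)+\eps,\quad
T_vu_n\to w\ \text{in }L^p_w(\mu),
\]
the last convergence being strong if $p<\infty$. In particular $T_v$ is nowhere continuous and not closable from $\Lip(\R^d)$ to $L^p_w(\mu)$, and for $p<\infty$ it is not closable from $\Lip(\R^d)$ to $L^p(\mu)$ either.
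\end{enumerate}
\end{theorem}

\subsection*{Structure of this paper}
Section~\ref{s2} lists the classical facts that we need and checks that the definition of $V(\mu,x)$ is local. Theorem~\ref{t:main} is proved in Section~\ref{s3}.

For statement (i) we look at the weak* limits of the gradients of smooth approximations of $u$. All these limits have the same component along $V(\mu,x)$ (Lemma~\ref{l:unique}). On the other hand, a lower bound on an upper Dini derivative of $u$ is inherited by one of them (Lemma~\ref{l:sun}). Hence the difference quotients of $u$ cannot oscillate in the directions of $V(\mu,x)$.

For statement (ii) we cut $\R^d$ into thin slabs and apply the Hahn--Banach theorem to functions that vanish on the cuts.

\subsection{Concluding remarks}\leavevmode
\begin{enumerate}
\item The proof in \cite{ABM} rests on the theory of Alberti and Marchese \cite{AM}. From that paper it takes the differentiability of Lipschitz functions along the bundle (Theorem~1.1), the construction of one normal current extending $v\mu$ (Theorem~6.3), the equivalence of two definitions of the bundle (Theorem~6.4), a boundary formula (Proposition~5.13), the existence of cone-null sets (Lemma~7.5), and Preiss's width functions (Lemma~4.12). None of these is used here, and differentiability along the bundle is reproved (Proposition~\ref{p:diff}). We do keep the last step of \cite{ABM}, in which $u$ is perturbed and Mazur's lemma is applied.

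\item Weak limits of gradients, and their duality with vector fields of controlled divergence, are the basis of the tangential calculus of Bouchitt\'e, Buttazzo and Seppecher \cite{BBS} and of Bouchitt\'e, Champion and Jimenez \cite{BCJ}. Lemma~\ref{l:unique} is a local form of their integration by parts.

The work closest to ours is that of Arroyo-Rabasa, Aussedat and Bouchitt\'e \cite{AAB}, which offers a second route to Theorem~\ref{t:main}. They construct the bundle of \cite{BCJ} through the Arens--Eells space, identify it with $V(\mu,\cdot)$, and show that the tangential gradient is a pointwise derivative. For the last step they approximate by normal currents and use Smirnov's decomposition into curves \cite{Smi}. In our proof that step is done by Lemma~\ref{l:sun}, and no second bundle is needed.

\item The idea of replacing width functions by the Hahn--Banach theorem comes from the proof of the one-dimensional flat chain conjecture by Marchese and Merlo \cite{MM}. Bouafia and De~Pauw \cite{BDP} gave another short proof of that conjecture by duality. Our proof of (ii) is a variant of these arguments, in which the slabs yield the required sequence directly. Those two papers do not treat pointwise differentiability.

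\item The maximum in \eqref{e:sun} is a truncated version of the one behind F.~Riesz's rising sun lemma \cite{Riesz}. A supremum along a ray, followed by mollification, also enters the construction of width functions in \cite{AM}. We know of no earlier use of this device to pass from closability to differentiability.

\item The consequences drawn in \cite{ABM} for the gradient, the divergence and the Jacobian need, besides Theorem~\ref{t:main}, a theorem of De~Philippis and Rindler \cite{DPR}. That theorem is neither used nor simplified here.
\end{enumerate}

\section{Notation and preliminary results}\label{s2}

Balls $B(x,r)$ are open, and ``a.e.''\ always refers to $\mu$. Mollifiers are smooth, nonnegative and compactly supported. The variation of an $\R^d$-valued measure $N$ is denoted by $|N|$. The \emph{density} of $N$ is the vector field $a$ in the decomposition $N=a\mu+N_s$ with $N_s$ singular with respect to $\mu$.

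\subsection{Cycles and the decomposability bundle}\label{ss:bundle}
A finite $\R^d$-valued measure $N$ on $\R^d$ is a \emph{cycle in the open set $\Omega$} if
\[
\int\nabla f\cdot dN=0\quad\text{for every }f\in C^1_c(\Omega).
\]
Thus the cycles in $\R^d$ are the normal $1$-currents without boundary.

We use the same definition of the bundle as \cite[Paragraph~2.2]{ABM}; it goes back to \cite[Paragraph~6.1]{AM}. For $x$ in the support of $\mu$, $V(\mu,x)$ is the linear space of all $\xi\in\R^d$ such that
\begin{equation}\label{e:bundle}
\lim_{r\to0}\frac{|N-\xi\mu|(B(x,r))}{\mu(B(x,r))}=0
\end{equation}
for some cycle $N$ in $\R^d$. When $d=1$, we only require $N$ to be a cycle in a neighbourhood of $x$.\footnote{Some such convention is necessary, since the only finite cycle in $\R$ is $0$. Ours gives the usual bundle on the line, which is $\R$ almost everywhere for the absolutely continuous part of $\mu$ and $\{0\}$ almost everywhere for the singular part. For $d\ge2$ the local and global requirements are equivalent, by the proof of Lemma~\ref{l:local}.}
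We shall not need the measurability of $x\mapsto V(\mu,x)$.

\subsection{Classical tools}\label{ss:tools}
We use the following four facts; see \cite[Chapters~1 and~2]{AFP} and \cite[Chapters~1 and~3]{Bre}.
\begin{enumerate}[label={\rm(\Alph*)}]
\item \emph{Lebesgue--Besicovitch theorem.} If $a\in L^1_{\rm loc}(\mu;\R^d)$ and $N_s$ is a finite measure singular with respect to $\mu$, then for a.e.\ $x$
\[
\int_{B(x,r)}|a-a(x)|\,d\mu+|N_s|(B(x,r))=o\big(\mu(B(x,r))\big)
\quad\text{as }r\to0.
\]

\item \emph{Hahn--Banach and Riesz theorems.} Let $F\subset\R^d$ be closed, and let $\ell$ be a linear functional on a subspace of $C^1_c(\R^d)$ with $|\ell(f)|\le C\sup_F|\nabla f|$. Then $\ell(f)=\int\nabla f\cdot d\sigma$ for some $\R^d$-valued measure $\sigma$ supported in $F$ with $|\sigma|(F)\le C$. (Extend the functional $\nabla f|_F\mapsto\ell(f)$ to $C_0(F;\R^d)$.)

\item \emph{Weak* compactness.} Bounded sequences in $L^\infty(\mu)$ have weakly* convergent subsequences.

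\item \emph{Mazur's lemma.} The weak limit of a sequence in a Banach space lies in the norm closure of the convex hull of the sequence.
\end{enumerate}

\begin{lemma}\label{l:local}
If $N$ is a cycle in an open set $\Omega$, then its density $a$ satisfies $a(x)\in V(\mu,x)$ for a.e.\ $x\in\Omega$.
\end{lemma}

\begin{proof}
By (A), condition \eqref{e:bundle} holds with $\xi=a(x)$ for a.e.\ $x$. This settles the case $d=1$. For $d\ge2$ it remains to find, for a given $x\in\Omega$, a cycle in $\R^d$ that agrees with $N$ near $x$.

Take $B(x,3r)\subset\Omega$ and $\chi\in C^1_c(B(x,2r))$ with $\chi=1$ on $B(x,r)$. Let $F$ be the annulus $\{y: r\le|y-x|\le2r\}$, and fix $y_0\in F$. For $f\in C^1_c(\R^d)$, testing $N$ with $\chi\,(f-f(y_0))$ gives
\[
\ell(f):=\int\chi\,\nabla f\cdot dN=-\int_F\big(f-f(y_0)\big)\nabla\chi\cdot dN .
\]
Any two points of $F$ are joined in $F$ by a path of length at most $6r$, so $|\ell(f)|\le C\sup_F|\nabla f|$ with $C$ independent of $f$. If $\sigma$ is the measure given by (B), then $\chi N-\sigma$ is a cycle in $\R^d$ and agrees with $N$ on $B(x,r)$.
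\end{proof}

\subsection{Limit gradients}
We call $g\in L^\infty(\mu;\R^d)$ a \emph{limit gradient} of a Lipschitz function $u$ if there are functions $u_n$ of class $C^1$ such that
\[
u_n\to u\ \text{in }\Lip(\R^d),\qquad \nabla u_n\to g\ \text{in }L^\infty_w(\mu).
\]
By (C), every sequence of $C^1$ functions converging to $u$ in $\Lip(\R^d)$ has a subsequence that generates a limit gradient. This applies in particular to mollifications of $u$, so limit gradients always exist.

\section{Proof of Theorem~\ref{t:main}}\label{s3}

\begin{lemma}\label{l:unique}
If $g$ and $g'$ are limit gradients of the same function, then $g(x)-g'(x)$ is orthogonal to $V(\mu,x)$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
Set $h:=g-g'$. Subtracting the two approximating sequences, we get $C^1$ functions $f_n$ such that $f_n\to0$ uniformly, $|\nabla f_n|\le L$ for some $L$, and $\nabla f_n\to h$ weakly*.

By (A), a.e.\ $x$ is a Lebesgue point of $h$ with respect to $\mu$. Fix such a point, a vector $\xi\in V(\mu,x)$, and $N$ as in \eqref{e:bundle}. Let $B:=B(x,r)$ with $r$ small, and let $\varphi\in C^1_c(B)$ with $0\le\varphi\le1$. Since $\int\nabla(\varphi f_n)\cdot dN=0$, we have
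\[
\int\varphi\,\nabla f_n\cdot\xi\,d\mu
=\int\varphi\,\nabla f_n\cdot d(\xi\mu-N)-\int f_n\nabla\varphi\cdot dN .
\]
The last integral tends to $0$. Letting first $n\to\infty$ and then $\varphi\uparrow1_B$, we obtain
\[
\Big|\int_Bh\cdot\xi\,d\mu\Big|\le L\,|N-\xi\mu|(B).
\]
Dividing by $\mu(B)$ and letting $r\to0$ gives $h(x)\cdot\xi=0$.
\end{proof}

The next lemma is the key step. It concerns the upper Dini derivative
\[
D^+u(x,e):=\limsup_{t\downarrow0}\frac{u(x+te)-u(x)}{t}.
\]
If $u$ is $L$-Lipschitz, this is a Borel function of $x$ and an $L$-Lipschitz function of $e$.

\begin{lemma}\label{l:sun}
Let $u$ be $L$-Lipschitz, $e\in\R^d$ and $c\in\R$. Then $u$ has a limit gradient $g$ such that $|g|\le L$ a.e.\ and
\[
g\cdot e\ge c\quad\text{a.e.\ on }E:=\{x: D^+u(x,e)>c\}.
\]
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{e:sun}
u_n(x):=\max_{0\le t\le1/n}\big(u(x+te)-ct\big).
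\end{equation}
These functions are $L$-Lipschitz and satisfy $0\le u_n-u\le(L|e|+|c|)/n$. The set $A_n:=\{u_n>u\}$ is open and contains $E$.

At a point $y\in A_n$ the maximum is attained at some $t>0$. For $0<s\le t$, the value $t-s$ is admissible in the definition of $u_n(y+se)$, and therefore
\begin{equation}\label{e:slope}
u_n(y+se)\ge u(y+te)-c(t-s)=u_n(y)+cs .
\end{equation}

Choose compact sets $K_1\subset K_2\subset\dots\subset E$ that cover almost all of $E$. Let $\rho_n$ be a mollifier supported in $B(0,r_n)$, where $r_n\le1/n$ is so small that $K_n+B(0,r_n)\subset A_n$, and set $\tilde u_n:=u_n*\rho_n$. The difference quotients of $u_n$ are bounded, so Fatou's lemma and \eqref{e:slope} give, for every $x\in K_n$,
\[
\nabla\tilde u_n(x)\cdot e
=\lim_{s\downarrow0}\int_{A_n}\frac{u_n(y+se)-u_n(y)}{s}\,\rho_n(x-y)\,dy\ge c .
\]
Moreover $\tilde u_n\to u$ uniformly and $|\nabla\tilde u_n|\le L$. Hence a subsequence of $(\tilde u_n)$ generates a limit gradient $g$ of $u$. Both inequalities pass to the weak* limit, so $|g|\le L$ a.e.\ and $g\cdot e\ge c$ a.e.\ on each $K_m$.
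\end{proof}

\begin{proposition}\label{p:diff}
Let $g$ be any limit gradient of a Lipschitz function $u$. Then for a.e.\ $x$
\begin{equation}\label{e:diff}
\lim_{t\to0}\frac{u(x+t\xi)-u(x)}{t}=g(x)\cdot\xi
\quad\text{for every }\xi\in V(\mu,x).
\end{equation}
\end{proposition}

\begin{proof}
Let $L:=\Lip(u)$. For $e\in\Q^d$ and $c\in\Q$, let $g_{e,c}$ be the limit gradient given by Lemma~\ref{l:sun}. By that lemma and Lemma~\ref{l:unique}, a.e.\ $x$ has the following properties for all these countably many pairs $(e,c)$:
\begin{itemize}
\item $|g_{e,c}(x)|\le L$, and $g_{e,c}(x)\cdot e\ge c$ if $D^+u(x,e)>c$;
\item $g(x)-g_{e,c}(x)$ is orthogonal to $V(\mu,x)$.
\end{itemize}
Fix such an $x$, a vector $\xi\in V(\mu,x)$, and a rational $c<D^+u(x,\xi)$. Every $e\in\Q^d$ close enough to $\xi$ satisfies $D^+u(x,e)>c$, and then
\[
g(x)\cdot\xi=g_{e,c}(x)\cdot\xi\ge c-L|\xi-e| .
\]
Letting $e\to\xi$ and then $c\uparrow D^+u(x,\xi)$, we get $D^+u(x,\xi)\le g(x)\cdot\xi$.

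The same argument applied to $-u$ and $-g$ bounds the lower limit of the difference quotients from below by $g(x)\cdot\xi$. This proves \eqref{e:diff} for $t\downarrow0$. Replacing $\xi$ by $-\xi$ gives the limit for $t\uparrow0$.
\end{proof}

In the two remaining proofs, $p'$ is the conjugate exponent of $p$. Since $\psi v\in L^1(\mu;\R^d)$ for every $\psi\in L^{p'}(\mu)$, we have
\begin{equation}\label{e:weak}
g_n\to g\ \text{in }L^\infty_w(\mu)
\quad\Longrightarrow\quad
v\cdot g_n\to v\cdot g\ \text{in }L^p_w(\mu).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(i)}]
By Proposition~\ref{p:diff}, $\widetilde T_vu$ exists a.e.\ and
\begin{equation}\label{e:ident}
\widetilde T_vu=v\cdot g\quad\text{for every limit gradient $g$ of $u$.}
\end{equation}
Thus $\widetilde T_v$ takes values in $L^p(\mu)$. By its definition, it is linear and extends $T_v$.

To prove continuity, let $u_n\to u$ in $\Lip(\R^d)$ and fix $\psi\in L^{p'}(\mu)$. Each $u_n$ has a limit gradient generated by mollifications. By \eqref{e:weak} and \eqref{e:ident}, we can therefore pick a mollification $\tilde u_n$ of $u_n$ with
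\[
\sup|\tilde u_n-u_n|\le\frac1n,\qquad
\Big|\int\psi\,\big(v\cdot\nabla\tilde u_n-\widetilde T_vu_n\big)\,d\mu\Big|\le\frac1n .
\]
Then $\tilde u_n\to u$ in $\Lip(\R^d)$, so every subsequence of $(\tilde u_n)$ has a further subsequence that generates a limit gradient $g$ of $u$. Along the latter,
\[
\int\psi\,\widetilde T_vu_n\,d\mu\to\int\psi\,v\cdot g\,d\mu=\int\psi\,\widetilde T_vu\,d\mu .
\]
The limit does not depend on the subsequence, so the whole sequence converges and $\widetilde T_v$ is continuous. Consequently the closure of the graph of $T_v$ lies in the graph of $\widetilde T_v$, and $T_v$ is closable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm(ii)}]
Choose a ball $B$ such that the set of $x\in B$ with $v(x)\notin V(\mu,x)$ is not $\mu$-null. The vector fields that belong to $V(\mu,x)$ for a.e.\ $x\in B$ form a closed subspace of $L^1(B,\mu;\R^d)$, because convergent sequences in $L^1$ have a.e.\ convergent subsequences. The restriction of $v$ to $B$ is integrable and lies outside this subspace. Let $\delta>0$ be its distance from it.

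Fix $t\in\R$ such that $\{x: x_1\in t+\Q\}$ is $\mu$-null. This is possible because uncountably many sets of this form are pairwise disjoint. Each of the open sets
\[
\Omega_n:=\big\{x\in B: x_1\notin t+\tfrac1n\Z\big\}
\]
then has full measure in $B$. We claim that there is $f_n\in C^1_c(\Omega_n)$ with
\begin{equation}\label{e:claim}
|\nabla f_n|\le1,\qquad\int_Bv\cdot\nabla f_n\,d\mu>\frac\delta2 .
\end{equation}
If not, then $|\int_Bv\cdot\nabla f\,d\mu|\le\frac\delta2\sup|\nabla f|$ for all $f\in C^1_c(\Omega_n)$. By (B) there is a measure $\sigma$ with $|\sigma|(\R^d)\le\delta/2$ such that $1_Bv\mu-\sigma$ is a cycle in $\Omega_n$. By Lemma~\ref{l:local}, the density $a$ of this cycle belongs to $V(\mu,x)$ for a.e.\ $x\in B$. But $1_Bv-a$ is the density of $\sigma$, so $\int_B|v-a|\,d\mu\le\delta/2$. This contradicts the definition of $\delta$ and proves the claim.

The function $f_n$ is $1$-Lipschitz on $\R^d$ and vanishes where $x_1\in t+\frac1n\Z$, so $|f_n|\le1/n$. After passing to a subsequence, $\nabla f_n\to g$ in $L^\infty_w(\mu)$, and \eqref{e:claim} gives $\int_Bv\cdot g\,d\mu\ge\delta/2$. Set
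\[
u_n:=u+\eps f_n,\qquad w:=T_vu+\eps\,v\cdot g .
\]
Then $w\ne T_vu$, we have $T_vu_n\to w$ in $L^p_w(\mu)$ by \eqref{e:weak}, and
\begin{equation}\label{e:bounds}
u_n\in C^1_c(\R^d),\qquad|u_n-u|\le\eps/n,\qquad\Lip(u_n)\le\Lip(u)+\eps .
\end{equation}
If $p<\infty$, then by (D) some convex combination $\tilde u_n$ of the functions $u_k$ with $k\ge n$ satisfies $\|T_v\tilde u_n-w\|_{L^p(\mu)}\le1/n$. Since \eqref{e:bounds} also holds for $\tilde u_n$, we may replace $u_n$ by $\tilde u_n$.

Thus $T_v$ is discontinuous at $u$. The closure of its graph contains both $(u,T_vu)$ and $(u,w)$, so it is not closable in any of the stated senses.
\end{proof}

\end{document}
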